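\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathbb S}
\newcommand{\Id}{\mathbb I}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pt}{\partial_t}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Global weak solutions to the interaction problem between\\ a compressible viscous fluid and a nonlinear elastic membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
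\maketitle

\begin{abstract}
We consider an isentropic viscous gas which lies between a rigid bottom and an elastic membrane. The membrane has no bending stiffness and no damping, and its height solves a quasilinear wave equation. We prove that weak solutions exist for all finite energy data and all times, whether or not the membrane touches the bottom, in dimensions $d=2,3$ and for every adiabatic exponent $\gamma>d/2$. For $d=2$ the result includes the linear string. For $d=3$ it includes the F\"oppl membrane and, more generally, convex energies of doubling growth for which shapes of finite energy are continuous. The solutions are constructed by domain extension and penalization. The main step is a compactness result: the viscosity of the gas forces the velocity and the stress of the membrane to converge strongly.
\end{abstract}

\section{Introduction}

\subsection{Motivation and earlier results}
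Weak solutions of the compressible Navier--Stokes equations in a fixed domain were constructed by Lions \cite{Li} and, for $\gamma>3/2$ in three dimensions, by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Two recent preprints lower the exponent to $4/3$ on the torus \cite{HPZ} and to $9/8$ in the whole space \cite{LZ}. Domains with a prescribed motion were treated by penalization in \cite{FNS,FKNNS}.

When a part of the boundary is elastic, the domain is one of the unknowns. For incompressible fluids bounded by plates or shells, weak solutions were obtained in \cite{CDEG,Gr,MC1,LR,MS}. The compressible theory for such structures begins with Breit and Schwarzacher \cite{BS1}, who treat a linear Koiter shell for $\gamma>12/7$, up to the first self-intersection. It has been extended to heat-conducting fluids \cite{BS2,MMNRT}, mixtures \cite{KMN}, slip conditions \cite{LMN} and random forces \cite{KT}. Solutions which continue after a contact were constructed in \cite{CGH} for an incompressible fluid below a beam, in \cite{Tr} for a compressible fluid below a plate, and in \cite{KMT}, with a pressure defect measure, for a viscoelastic body in a compressible fluid.

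In all these works the elastic energy controls second derivatives of the displacement. The energy of a membrane controls only first derivatives, and much less is known. Muha and \v Cani\'c \cite{MC2} constructed weak solutions for a two-dimensional incompressible fluid and a layered wall whose thin layer obeys the linear wave equation. Maity, Roy and Takahashi \cite{MRT} proved local existence of strong solutions for a compressible fluid coupled to the linear wave equation. We know of no existence result for weak solutions in which a compressible fluid is bounded by a membrane or a string. This paper provides one.

\subsection{Description of the problem}

\subsubsection{The geometry}
Let $d\in\{2,3\}$, $\Gamma=\R^{d-1}/\mathbb Z^{d-1}$ and $\Pi=\Gamma\times(0,\infty)$. Points of $\Pi$ are written $X=(x,z)$, vectors are written $u=(u',u_d)$, and $e$ is the vertical unit vector. The membrane is the graph of a function $\eta(t,x)\ge0$. The fluid occupies
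\[
\Omega(t)=\{X: 0<z<\eta(t,x)\},\qquad Q_T=\{(t,X): 0<t<T,\ X\in\Omega(t)\}.
\]
We put $\Gamma_T=(0,T)\times\Gamma$ and $\Pi_T=(0,T)\times\Pi$. The set $\{\eta=0\}$ is the contact set.

\subsubsection{The fluid}
The density $\rho$ and the velocity $u$ satisfy
\begin{equation}\label{NS}
\pt\rho+\dv(\rho u)=0,\qquad \pt(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^\gamma=\dv\St(\nabla u)\qquad\text{in }Q_\infty .
\end{equation}
Here $(\nabla u)_{ij}=\partial_ju_i$ and
\[
\St(\nabla u)=\mu(\nabla u+\nabla u^\top)+\lambda\dv u\,\Id,\qquad \mu>0,\quad \lambda+2\mu/d\ge0 .
\]

\subsubsection{The membrane and the coupling}
The membrane moves vertically and has stored energy $\int_\Gamma W(\nabla\eta)$. It is loaded by the fluid and by a given force $f\in L^1_{loc}([0,\infty);L^2(\Gamma))$, which may include an ambient pressure:
\begin{equation}\label{mem}
\pt^2\eta-\dv DW(\nabla\eta)=f+e\cdot\big(\rho^\gamma\Id-\St(\nabla u)\big)\big|_{z=\eta}\,(-\nabla\eta,1)\qquad\text{on }\{\eta>0\}.
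\end{equation}
The fluid adheres to both walls:
\begin{equation}\label{noslip}
u|_{z=0}=0,\qquad u|_{z=\eta}=\pt\eta\,e .
\end{equation}

\subsubsection{The initial data}
We prescribe $\eta(0)=\eta_0$, $\pt\eta(0)=\eta_1$, $\rho(0)=\rho_0$ and $(\rho u)(0)=\rho_0u_0$. We assume that $0\le\eta_0\in H^1(\Gamma)$, that $\rho_0\ge0$ and $u_0$ are measurable and vanish outside $\Omega_0=\{0<z<\eta_0\}$, and that
\begin{equation}\label{data}
E_0=\int_{\Omega_0}\Big(\frac12\rho_0|u_0|^2+\frac{\rho_0^\gamma}{\gamma-1}\Big)+\int_\Gamma\Big(\frac12|\eta_1|^2+W(\nabla\eta_0)\Big)<\infty .
\end{equation}
Vacuum and initial contact are allowed.

\subsection{Main results and their significance}
Let $\Phi:[0,\infty)\to[0,\infty)$ be convex with $\Phi(0)=0$, and assume that
\begin{equation}\label{Phi}
\frac{\Phi(r)}{r^2}\text{ is positive and nondecreasing},\qquad \Phi(2r)\le C\Phi(r),\qquad
\int_1^\infty\frac{r\,dr}{\Phi(r)}<\infty\ \text{ if }d=3 .
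\end{equation}
The \textbf{constitutive assumption} on the membrane is
\begin{equation}\label{W}
0\le W\in C^1(\R^{d-1})\text{ is convex},\qquad c\,\Phi(|\xi|)-C\le W(\xi)\le C\big(1+\Phi(|\xi|)\big),\quad c>0.
\end{equation}

\begin{rem}
For $d=2$ one may take the linear string, $W(\xi)=\xi^2/2$. For $d=3$ the main example is the F\"oppl energy
\[
W(\xi)=c_1|\xi|^2+c_2|\xi|^4,\qquad c_1\ge0,\quad c_2>0 .
\]
This is the stretching energy of a flat, possibly prestressed, Saint Venant--Kirchhoff sheet under vertical displacement. Other examples are $|\xi|^p$ with $p>2$ and $|\xi|^2\log^a(3+|\xi|)$ with $a>1$.
\end{rem}

\begin{thm}\label{main}
Let $d\in\{2,3\}$ and $\gamma>d/2$, and assume \eqref{data}--\eqref{W}. Then \eqref{NS}--\eqref{noslip} has a weak solution on $(0,\infty)$ in the sense of Definition \ref{weak}.
\end{thm}

The proof also shows that the set of weak solutions is compact. The initial slopes and the initial velocities need only converge weakly.

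\begin{thm}\label{stab}
Under the same assumptions, let $(\rho_n,u_n,\eta_n)$ be weak solutions with bounded initial energies $E_{0,n}$. Assume that $\eta_{0,n}\to\eta_0$ uniformly, $\eta_{1,n}\wto\eta_1$ in $L^2$, $\rho_{0,n}\to\rho_0$ in $L^1$ and $\rho_{0,n}u_{0,n}\wto\rho_0u_0$ in $L^1$. Then there is a triple $(\rho,u,\eta)$ satisfying Definition \ref{weak}, with $\limsup E_{0,n}$ in place of $E_0$, such that along a subsequence $u_n\wto u$ in $L^2_{loc}$ and, for every $T$,
\begin{gather*}
\eta_n\to\eta\ \text{in }C(\ov{\Gamma_T}),\qquad \pt\eta_n\to\pt\eta\ \text{in }L^2(\Gamma_T),\qquad \rho_n\to\rho\ \text{in }L^1(\Pi_T),\\
DW(\nabla\eta_n)\to DW(\nabla\eta)\ \text{in }L^1(\Gamma_T\cap\{\eta>0\}).
\end{gather*}
\end{thm}

Three features distinguish these results from the works cited above.
\begin{enumerate}
\item The structure has no bending, damping or rotational inertia, and its equation is nonlinear in the highest derivatives. The energy bound alone does not identify the weak limit of $DW(\nabla\eta)$. For nonlinear shells this difficulty was overcome by a gain of fractional regularity \cite{MS,BS2}. We identify the limit without such a gain.
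\item The moving boundary need not be H\"older continuous. For $d=3$, the integral condition in \eqref{Phi} is necessary and sufficient for all shapes of finite energy to be continuous \cite{Ci}. The proof uses no Bogovskii operator on $\Omega(t)$ and no Sobolev inequality for the vertical velocity near the membrane.
\item The solutions are global, the equations contain no defect measure, and the whole range $\gamma>3/2$ of \cite{FNP} is covered. This includes the monatomic gas $\gamma=5/3$, which lies below the threshold $12/7$ required for undamped shells in \cite{BS1,MMNRT}.
\end{enumerate}

\begin{rem}
The quadratic energy in dimension $d=3$, used in \cite{MRT}, misses \eqref{Phi} by a logarithm and is not covered. In that case a shape of finite energy may enclose a region with empty interior. We also make no claim about uniqueness or about whether contact occurs.
\end{rem}

\subsection{Plan of the proof and of the paper}
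Section \ref{s2} defines weak solutions and proves three preliminary lemmas. The proof then has three steps.

\begin{itemize}
\item[Step 1] \textbf{The extended problem} (Section \ref{s3}). We solve a problem in a fixed box, in which \eqref{noslip} is penalized and the viscosity is reduced above the membrane. This method comes from \cite{FNS,FKNNS} and was adapted to elastic boundaries in \cite{MMNRT}; see also \cite{KT}. Here only the horizontal derivatives of $u_d$ receive a small viscosity, and the height of the box tends to infinity.
\item[Step 2] \textbf{The extension limit} (Section \ref{s4}). We use test functions which are vertical and independent of $z$ near the membrane, so that they do not feel the pressure there. They show that the fluid load is compact when tested with Lipschitz functions. As observed for plates by Grandmont \cite{Gr}, the fluid dissipation controls the spatial oscillations of $\pt\eta$. These two facts give strong convergence of $\pt\eta$. Lipschitz truncation \cite{AF,DMS} in time and space then gives strong convergence of the stress, in the spirit of the div--curl lemma of \cite{CDM}.
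\item[Step 3] \textbf{The artificial pressure limit} (Section \ref{s5}). We use the Lions--Feireisl argument in the interior, as in \cite{BS1}, together with a lemma which excludes any flux through the rough boundary.
\end{itemize}
The interior compactness tools are collected in the Appendix.

\section{Weak solution}\label{s2}
Following \cite{CDEG,CGH}, we extend the velocity by $\pt\eta\,e$ above the membrane. Condition \eqref{noslip} can then be expressed without a trace on the graph.

Let $\vp:[0,\infty)\times\ov\Pi\to\R^d$ and $\psi:[0,\infty)\times\Gamma\to\R$ be Lipschitz functions which vanish for large $t$. We call $(\vp,\psi)$ an \emph{admissible pair} if
\[
\vp(t,x,0)=0,\qquad \vp(t,x,\eta(t,x))=\psi(t,x)e\qquad\text{for all }(t,x).
\]
In particular $\psi$ vanishes on the contact set, as in \cite{CGH}. We write $\mathcal B$ for the set of $b\in C^1[0,\infty)$ such that $b'$ has compact support.

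\begin{defn}[\textbf{Weak solution}]\label{weak}
A triple $(\rho,u,\eta)$ is a weak solution if the following hold for every $T>0$.
\begin{enumerate}
\item $0\le\eta\in C(\ov{\Gamma_T})$, $\eta(0)=\eta_0$, and $|\pt\eta|^2,\ \Phi(|\nabla\eta|)\in L^\infty(0,T;L^1(\Gamma))$;\\
$\rho\ge0$, $\rho=0$ in $\Pi_T\setminus Q_T$, and $\rho^\gamma,\ \rho|u|^2\in L^\infty(0,T;L^1(\Pi))$;\\
$u\in L^2_{loc}(\ov{\Pi_T})$, $\nabla u',\ \partial_zu_d\in L^2(\Pi_T)$, and $\nabla u\in L^2(Q_T)$.
\item $u=0$ at $z=0$, and $u=\pt\eta\,e$ a.e.\ in $\{z>\eta\}$.
\item For $b(r)=r$ and for all $b\in\mathcal B$, and for all $\phi\in C^1_c([0,T)\times\ov\Pi)$,
\begin{equation}\label{cont}
\int_{Q_T}\Big(b(\rho)(\pt\phi+u\cdot\nabla\phi)+\big(b(\rho)-\rho b'(\rho)\big)\phi\dv u\Big)+\int_{\Omega_0}b(\rho_0)\phi(0)=0 .
\end{equation}
\item For all admissible pairs,
\begin{multline}\label{mom}
\int_{Q_\infty}\Big(\rho u\cdot\pt\vp+\big(\rho u\otimes u+\rho^\gamma\Id-\St(\nabla u)\big):\nabla\vp\Big)
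+\int_{\Gamma_\infty}\big(\pt\eta\,\pt\psi-DW(\nabla\eta)\cdot\nabla\psi+f\psi\big)\\
+\int_{\Omega_0}\rho_0u_0\cdot\vp(0)+\int_\Gamma\eta_1\psi(0)=0 .
\end{multline}
\item For a.e.\ $t>0$,
\begin{equation}\label{en}
\int_{\Omega(t)}\Big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}\Big)(t)+\int_\Gamma\Big(\frac12|\pt\eta|^2+W(\nabla\eta)\Big)(t)+\int_{Q_t}\St(\nabla u):\nabla u\le E_0+\int_{\Gamma_t}f\pt\eta .
\end{equation}
\end{enumerate}
\end{defn}

Since $u$ is continuous on almost every vertical line, item 2 gives \eqref{noslip} for a.e.\ $(t,x)$. For smooth solutions, \eqref{NS} and \eqref{mem} follow from items 3 and 4 by integration by parts.

We fix a smooth nondecreasing function $h$ with $h=0$ on $(-\infty,1]$ and $h=1$ on $[2,\infty)$. We also fix a smooth concave function $T_1$ with $T_1(r)=r$ on $[0,1]$ and $T_1=2$ on $[3,\infty)$, and put $T_k(r)=kT_1(r/k)$. Then
\begin{equation}\label{Tk}
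0\le T_k(r)-rT_k'(r)\le T_k(r)\one_{\{r>k\}}\le r\one_{\{r>k\}} .
\end{equation}

\begin{lem}[\textbf{The elastic energy}]\label{lemW}
\begin{itemize}
\item[(a)] For all $\Lambda,\kappa\ge1$ and all $\xi$,
\begin{equation}\label{young}
\Lambda|DW(\xi)|\le C\Phi(\kappa\Lambda)+C\kappa^{-1}\Phi(1+|\xi|).
\end{equation}
\item[(b)] If $e_n=(DW(\xi_n)-DW(\xi))\cdot(\xi_n-\xi)\to0$, then $DW(\xi_n)\to DW(\xi)$.
\item[(c)] A family of functions $\eta$ for which $|\eta|^2+|\pt\eta|^2+\Phi(|\nabla\eta|)$ is bounded in $L^\infty(0,T;L^1(\Gamma))$ is relatively compact in $C(\ov{\Gamma_T})$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Convexity and \eqref{W} give $|DW(\xi)|\le C\Phi(1+|\xi|)/(1+|\xi|)$. Since $\Phi(r)/r$ is increasing, \eqref{young} follows by separating the cases $1+|\xi|\le\kappa\Lambda$ and $1+|\xi|>\kappa\Lambda$.

(b) Using convexity at $\xi_n$ and then at $\xi$, we get $W(\xi+\tau\zeta)-W(\xi)\ge\tau DW(\xi_n)\cdot\zeta-e_n$. Let $n\to\infty$ and then $\tau\downarrow0$. This gives $\limsup DW(\xi_n)\cdot\zeta\le DW(\xi)\cdot\zeta$ for every $\zeta$.

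(c) We first find a common modulus of continuity $\omega$ in $x$. For $d=2$ it is provided by $H^1\subset C^{1/2}$. For $d=3$, the oscillation of $\eta(t)$ on a disc of small radius $r$ is at most
\[
C\sup_x\int_{|y-x|<2r}\frac{|\nabla\eta(t,y)|}{|x-y|}\,dy\le C2^Jr+C\sum_{j\ge J}2^j|A_j|^{1/2}\le C2^Jr+C\Big(\sum_{j\ge J}\frac{4^j}{\Phi(2^j)}\Big)^{1/2}.
\]
Here $J$ is arbitrary, $A_j=\{2^j\le|\nabla\eta(t)|<2^{j+1}\}$, and we used $\sum\Phi(2^j)|A_j|\le C$. The last series converges by \eqref{Phi}, which gives $\omega$. Comparing $\eta$ with its averages over balls, we obtain $|\eta(t,x)-\eta(t',x)|\le2\omega(r)+Cr^{(1-d)/2}|t-t'|$. The Arzel\`a--Ascoli theorem applies.
\end{proof}

By \eqref{Phi}, the Orlicz space $L^\Phi$ is reflexive and contained in $L^2$, and Fej\'er means converge in it. By \eqref{young} with $\kappa=1$, $DW$ maps bounded subsets of $L^\Phi$ to equi-integrable sets which are bounded in $(L^\Phi)^*$.

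We call a Lipschitz pair $(\vp,\psi)$, vanishing for large $t$, \emph{flat for $\eta$} if there is $a>0$ such that
\begin{equation}\label{flat}
\vp=0\ \text{ for }z\le a,\qquad \vp=\psi e\ \text{ for }z\ge\eta-a .
\end{equation}
Such a pair is also flat for every function uniformly close to $\eta$, and $\psi=0$ on $\{\eta\le2a\}$. We put
\[
\St_0(\nabla u)=\mu\nabla u+(\mu+\lambda)\dv u\,\Id ,
\]
and note that $\mu+\lambda\ge0$. Part (b) of the next lemma is a version of the Korn equality of \cite{CDEG}.

\begin{lem}[\textbf{Test functions}]\label{lemtest}
Let $\eta$ and $u$ be as in items 1 and 2 of Definition \ref{weak}.
\begin{itemize}
\item[(a)] Every admissible pair, redefined by $\vp=\psi e$ for $z>\eta$, is a weak-$*$ limit in $W^{1,\infty}$ of flat pairs.
\item[(b)] Let $v=u$, or let $v=\vp$ for an admissible pair. Then $\int_{\Omega(t)}\St(\nabla u):\nabla v=\int_{\Omega(t)}\St_0(\nabla u):\nabla v$ for a.e.\ $t$.
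\end{itemize}
\end{lem}

\begin{proof}
(a) The function $\vp-\psi e$ vanishes on the graph, and a segment joining points on different sides meets the graph. Hence the redefined $\vp$ is Lipschitz, say with constant $\Lambda$. Let $\sigma_a(r)=\operatorname{sign}(r)(|r|-a)_+$ and put
\[
\vp_i^a=\sigma_a(\vp_i)\ \ (i<d),\qquad \vp_d^a=\sigma_{2a}\big(\psi+\sigma_a(\vp_d-\psi)\big),\qquad \psi^a=\sigma_{2a}(\psi).
\]
If $z\ge\eta-a/\Lambda$, then $|\vp-\psi e|\le a$, so $\vp^a=\psi^ae$. If $z\le a/\Lambda$, then $|\vp|\le a$ and $|\psi+\sigma_a(\vp_d-\psi)|\le2a$, so $\vp^a=0$. These pairs are uniformly Lipschitz and converge uniformly as $a\to0$.

(b) Let $w\in H^1(\Pi)$ vanish at $z=0$ and above the graph of $\eta(t)$. The functions $h(z/\ell)w(x,(1+\tau)z)$ have compact support in $\Omega(t)$. By Hardy's inequality they converge to $w$ in $H^1$ as $\ell\to0$ and then $\tau\to0$. Thus $u'(t)$ and $v'(t)$ belong to $H^1_0(\Omega(t))$. Now
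\[
\big(\St(\nabla u)-\St_0(\nabla u)\big):\nabla v=\mu\sum_{i\ne j}(\partial_iu_j\,\partial_jv_i-\partial_ju_j\,\partial_iv_i).
\]
Each summand is a Jacobian of two functions in $H^1(\Omega(t))$. At least one of them is a horizontal component and so lies in $H^1_0(\Omega(t))$. Hence each summand has integral zero.
\end{proof}

Let $O=\{(t,X):0\le t<T,\ 0<z<\eta(t,x)\}$, $R\in L^1(Q_T)$ and $0\le\sigma_0\in L^1(\Omega_0)$. We call $0\le\sigma\in L^2(Q_T)$ a \emph{local subsolution} with source $R$ and datum $\sigma_0$ if
\begin{equation}\label{local}
\int_{Q_T}\big(\sigma(\pt\phi+u\cdot\nabla\phi)+R\phi\big)+\int_{\Omega_0}\sigma_0\phi(0)\ge0\qquad\text{for all }0\le\phi\in C^1_c(O).
\end{equation}
We call it a \emph{local solution} if equality holds. The same terms are used for functions which are only bounded below.

\begin{lem}[\textbf{Transport up to the boundary}]\label{lemtr}
Let $\eta$ and $u$ be as in items 1 and 2 of Definition \ref{weak}, and let $\sigma$ be a local (sub)solution.
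\begin{itemize}
\item[(a)] Let $\sigma\ge0$ and $b\in\mathcal B$, with $b'\ge0$ in the case of a subsolution. Then $b(\sigma)$ is a local (sub)solution with source $b'(\sigma)R+(b(\sigma)-\sigma b'(\sigma))\dv u$ and datum $b(\sigma_0)$.
\item[(b)] If $\sigma$ is bounded, then \eqref{local}, or the corresponding equality, holds for all $0\le\phi\in C^1_c([0,T)\times\ov\Pi)$. In particular $\int_{\Omega(t)}\sigma(t)\le\int_{\Omega_0}\sigma_0+\int_{Q_t}R$ for a.e.\ $t$.
\end{itemize}
\end{lem}

\begin{proof}
(a) This is the regularization argument of DiPerna and Lions \cite{DL}. For $t<0$ put $\sigma=\sigma_0$, $u=0$, $R=0$ and $\eta=\eta_0$. Then $\pt\sigma+\dv(\sigma u)\le R$, or $=R$, in an open set containing $O$. Mollify in $X$. The commutator tends to zero in $L^1_{loc}$, because $\sigma$, $u$ and $\nabla u$ are in $L^2(Q_T)$. Apply the chain rule and remove the mollification.

(b) Let $\zeta_\ell=h(z/\ell)\,h((\eta-z)/\ell)$. The function $\zeta_\ell\phi$ is continuous, belongs to $H^1$ in $(t,X)$, and has compact support in $O$. By approximation it may be used in \eqref{local}. Let $G(t,x)=\|\partial_zu(t,x,\cdot)\|_{L^2(0,\infty)}$. By item 2,
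\[
|u|\le\sqrt{2\ell}\,G\ \text{ for }z\le2\ell,\qquad |u-\pt\eta\,e|\le\sqrt{2\ell}\,G\ \text{ for }z\ge\eta-2\ell .
\]
Since $(\pt+u\cdot\nabla)(\eta-z)=\pt\eta-u_d+u'\cdot\nabla\eta$, it follows that
\[
\int_{Q_T}|\pt\zeta_\ell+u\cdot\nabla\zeta_\ell|\le C\sqrt\ell\int_{\Gamma_T}G\,(1+|\nabla\eta|)\to0 .
\]
Also $\zeta_\ell\to1$ pointwise in $O$, so we can pass to the limit.
\end{proof}

\section{Step 1 -- The extended problem}\label{s3}
Since $\gamma>d/2$, we can fix $\beta$ and then $s$ such that
\begin{equation}\label{exps}
\beta>\max\{4,\gamma\},\qquad \frac1\gamma+\frac2\beta<\frac2d,\qquad \frac1\gamma+\frac2\beta+\frac2s=1 .
\end{equation}
Then $2<s<\infty$, and $s<6$ if $d=3$. So $H^1$ is locally compactly embedded in $L^s$. For $\delta\ge0$ put
\[
p_\delta(r)=r^\gamma+\delta(r^2+r^\beta),\qquad H_\delta(r)=\frac{r^\gamma}{\gamma-1}+\delta\Big(r^2+\frac{r^\beta}{\beta-1}\Big).
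\]
A \emph{$\delta$-solution} is a triple which satisfies Definition \ref{weak} with $p_\delta(\rho)$ in place of $\rho^\gamma$ and $H_\delta(\rho)$ in place of $\rho^\gamma/(\gamma-1)$, also in $E_0$. In Sections \ref{s3} and \ref{s4}, $\delta>0$ is fixed and $\rho_0$, $u_0$ are bounded.

\subsection{Extension of the domain and of the coefficients}
Let $\ep>0$ be so small that $L=\ep^{-1/2}>2+2\max\eta_0$, and let $B=\Gamma\times(0,L)$. Choose a smooth function $\theta(z)\in[0,1]$ with $\theta=1$ for $z\le L/2$, $\theta=0$ for $z\ge3L/4$, and $|\theta'|\le8/L$. Define
\begin{gather*}
J=\rho u-\ep^4\nabla\rho,\qquad F=\ep^{-4}\one_{\{z>\eta\}}(u-\theta\,\pt\eta\,e),\\
\St^\ep=\St_0(\nabla u)-(1-\ep)\mu\one_{\{z>\eta\}}\,e\otimes(\nabla_xu_d,0).
\end{gather*}
Thus
\begin{equation}\label{coerc}
\St^\ep:\nabla u=\mu\Big(|\nabla u'|^2+|\partial_zu_d|^2+(\one_{\{z\le\eta\}}+\ep\one_{\{z>\eta\}})|\nabla_xu_d|^2\Big)+(\mu+\lambda)|\dv u|^2 .
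\end{equation}
The extended problem is
\begin{align}
\pt\rho+\dv J&=0&&\text{in }B,\label{e1}\\
\pt(\rho u)+\dv(u\otimes J)+\nabla p_\delta(\rho)&=\dv\St^\ep-F&&\text{in }B,\label{e2}\\
\pt^2\eta-\dv DW(\nabla\eta)-\ep\Delta\pt\eta&=f+\int_0^L\theta F_d\,dz&&\text{on }\Gamma,\label{e3}
\end{align}
with $u=0$ and $\partial_z\rho=0$ on $\partial B$. No sign is imposed on $\eta$. The initial data are $\rho_0^\ep$, $\rho_0^\ep u_0$, $\eta_0$ and $\eta_1$. Here $\rho_0^\ep=\ep+\tilde\rho^\ep$, where the functions $0\le\tilde\rho^\ep\in C_c^\infty(\Omega_0)$ are uniformly bounded and converge to $\rho_0$ a.e. The energy is
\[
E^\ep=\int_B\Big(\frac12\rho|u|^2+H_\delta(\rho)\Big)+\int_\Gamma\Big(\frac12|\pt\eta|^2+W(\nabla\eta)\Big).
\]
Since $\ep L\to0$, its initial value $E_0^\ep$ converges to the initial energy of the $\delta$-problem.

\subsection{Solving the extended problem}

\begin{prop}\label{ext}
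There is a triple $(\rho,u,\eta)$ on $(0,\infty)$ with the following properties for every $T$. The function $\eta$ is continuous with $\eta(0)=\eta_0$, $u\in L^2(0,T;H^1_0(B))$, and $0\le\rho\in L^2(0,T;H^1(B))\cap L^{\beta(1+2/d)}((0,T)\times B)$. Equations \eqref{e1}--\eqref{e3} hold weakly with their initial data. The test functions are Lipschitz, with compact support in $[0,\infty)\times\ov B$, $[0,\infty)\times B$ and $[0,\infty)\times\Gamma$, respectively. For a.e.\ $t$,
\begin{equation}\label{een}
E^\ep(t)+\int_0^t\!\!\int_B\big(\St^\ep:\nabla u+\ep^4|F|^2+2\delta\ep^4|\nabla\rho|^2\big)+\ep\int_{\Gamma_t}|\nabla\pt\eta|^2\le E_0^\ep+\int_{\Gamma_t}f\pt\eta .
\end{equation}
For all $0\le\phi\in C_c^\infty([0,\infty)\times B)$,
\begin{equation}\label{elog}
\int_0^\infty\!\!\int_B\Big(\rho\log\rho\,(\pt\phi+u\cdot\nabla\phi+\ep^4\Delta\phi)-\rho\,\phi\dv u\Big)+\int_B\rho_0^\ep\log\rho_0^\ep\,\phi(0)\ge0 .
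\end{equation}
\end{prop}

\begin{proof}
\emph{Galerkin solutions.} We follow \cite[Section 2]{FNP}. Let $X_N\subset C_c^\infty(B;\R^d)$ be increasing finite-dimensional spaces whose union is dense in $C^1_c(B;\R^d)$ for the $C^1$ norm. Let $Y_N$ be the trigonometric polynomials of degree at most $N$.

For $u\in C([0,\tau];X_N)$, the linear Neumann problem \eqref{e1} has a unique classical solution $\rho[u]$. It depends continuously on $u$ in $C([0,\tau];H^1)$, is bounded there for bounded $u$, and satisfies
\begin{equation}\label{maxp}
\ep\exp\Big(-\int_0^t\|\dv u\|_\infty\Big)\le\rho[u](t)\le\|\rho_0^\ep\|_\infty\exp\Big(\int_0^t\|\dv u\|_\infty\Big).
\end{equation}
See \cite[Lemma 2.2]{FNP}; in the present geometry, even reflection in $z$ reduces the problem to a torus.

We insert $\rho[u]$, test \eqref{e2} with $X_N$ and \eqref{e3} with $Y_N$, and integrate in time. As data we take the $L^2$ projection of $u_0$ and the Fej\'er means $\eta_{0,N}$, $\eta_{1,N}$ of $\eta_0$, $\eta_1$. By Jensen's inequality these means do not increase the membrane energy. The mass matrix is invertible by \eqref{maxp}, and it is Lipschitz in time by \eqref{e1}. The map $\eta\mapsto\one_{\{z>\eta\}}$ is continuous from $Y_N$ to $L^1(B)$. Schauder's theorem therefore gives a solution $(u_N,\eta_N,\pt\eta_N)\in C([0,\tau];X_N\times Y_N^2)$ for small $\tau$.

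Testing with $u_N$ and $\pt\eta_N$ gives \eqref{een} as an equality, for the Galerkin data and with $H_\delta''(\rho_N)\ge2\delta+\delta\beta\rho_N^{\beta-2}$ in place of $2\delta$. Since $\int_\Gamma f\pt\eta\le\|f\|_{L^2}\sqrt{2E^\ep}$, the left-hand side is bounded on bounded time intervals. Hence $u_N$ is bounded in $L^2(0,T;X_N)$. Then $\rho_N$ is bounded below by \eqref{maxp}, and $u_N$ is bounded in $L^\infty(0,T;X_N)$. So the solution is global.

\emph{The limit in the fluid terms.} Uniformly in $N$, $u_N$ is bounded in $L^2H^1_0$, and $\rho_N$ and $\rho_N^{\beta/2}$ are bounded in $L^\infty L^2\cap L^2H^1$. Thus $\rho_N$ is bounded in $L^{\beta(1+2/d)}$. Also $J_N$ is bounded in $L^2$, because $1/\beta+1/s<1/2$. By the Aubin--Lions lemma, a subsequence satisfies $\rho_N\to\rho$ in $L^\beta$. Lemma \ref{prod} gives $\rho_Nu_N\otimes u_N\wto\rho u\otimes u$. The term
\[
\int(u_N\otimes\nabla\rho_N):\nabla\vp=-\int\rho_N(\nabla u_N:\nabla\vp+u_N\cdot\Delta\vp)
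\]
also converges. By Lemma \ref{lemW}(c), $\eta_N\to\eta$ uniformly, so $\one_{\{z>\eta_N\}}\to\one_{\{z>\eta\}}$ a.e. This proves \eqref{e1} and \eqref{e2}. Inequality \eqref{elog} holds for $\rho_N$ by convexity and passes to the limit.

\emph{The limit in the membrane terms.} The sequence $\pt\eta_N$ is bounded in $L^2H^1$, and each of its Fourier coefficients is bounded in $W^{1,1}(0,T)$. Hence it converges in $L^2(\Gamma_T)$. Equation \eqref{e3} holds with the weak limit $\Sigma\in(L^\Phi)^*$ of $DW(\nabla\eta_N)$ in place of $DW(\nabla\eta)$. Let $\chi(t)=1-t/T$. Testing with $\chi\eta_N$ gives
\begin{multline*}
\int_{\Gamma_T}\Big(\chi DW(\nabla\eta_N)\cdot\nabla\eta_N+\frac\ep{2T}|\nabla\eta_N|^2\Big)
=\int_\Gamma\Big(\eta_{1,N}\eta_{0,N}+\frac\ep2|\nabla\eta_{0,N}|^2\Big)\\
+\int_{\Gamma_T}\Big(\pt\eta_N\,\pt(\chi\eta_N)+\chi\eta_N\Big(f+\int_0^L\theta F_{N,d}\,dz\Big)\Big).
\end{multline*}
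The right-hand side converges. Testing the limit equation with the Fej\'er means of $\chi\eta$ gives the same identity for $\eta$ and $\Sigma$. By lower semicontinuity, $\limsup\int\chi DW(\nabla\eta_N)\cdot\nabla\eta_N\le\int\chi\Sigma\cdot\nabla\eta$. Therefore
\[
\int_{\Gamma_T}\chi\big(DW(\nabla\eta_N)-DW(\nabla\eta)\big)\cdot\nabla(\eta_N-\eta)\to0,
\]
and $\Sigma=DW(\nabla\eta)$ by Lemma \ref{lemW}(b).

Finally, \eqref{een} follows by lower semicontinuity, Lipschitz test functions are admitted by mollification, and a diagonal subsequence covers all $T$.
\end{proof}

\section{Step 2 -- The extension limit $\ep\to0$}\label{s4}
Let $\ep=\ep_n\to0$, and let $(\rho_n,u_n,\eta_n)$ be given by Proposition \ref{ext}, with $\rho_n$ and $u_n$ extended by zero for $z>L$. We work on a fixed interval $(0,T)$ and pass to subsequences without relabelling. A diagonal argument then covers all $T$.

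Put $p_n=p_\delta(\rho_n)$ and $Q^n_T=\Pi_T\cap\{z<\eta_n\}$. Let $\mathcal M_n(\vp,\psi)$ be the left-hand side of \eqref{mom} for $(\rho_n,u_n,\eta_n)$, with pressure $p_n$ and with $\St_0$ in place of $\St$.

\subsection{Uniform bounds and vanishing density above the membrane}

\begin{prop}\label{props}
The sequence has the following properties.
\begin{itemize}
\item[(P1)] $\eta_n(0)\to\eta_0$ uniformly. The functions $|\pt\eta_n|^2+\Phi(|\nabla\eta_n|)$ are bounded in $L^\infty(0,T;L^1(\Gamma))$, and $\rho_n+\rho_n|u_n|^2+p_n$ are bounded in $L^\infty(0,T;L^1(\Pi))$.
\item[(P2)] $u_n=0$ at $z=0$, and $\|u_n'\|_{L^2(0,T;H^1(\Pi))}+\|\partial_zu_{n,d}\|_{L^2(\Pi_T)}+\|\nabla u_n\|_{L^2(Q_T^n)}\le C$.
\item[(P3)] $\|u_n-\pt\eta_ne\|_{L^2(\Pi_T\cap\{\eta_n<z<z_0\})}\to0$ for every $z_0$, and $\esssup_{t<T}\int_{\{z>\eta_n(t)\}}\rho_n(t)\to0$.
\item[(P4)] There are $r_n\to0$ such that $|\mathcal M_n(\vp,\psi)|\le r_n\|(\vp,\psi)\|_{W^{1,\infty}}$ for all pairs which are flat for $\eta_n$ and vanish for $t\ge T$.
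\end{itemize}
\end{prop}

\begin{proof}
We omit the index $n$. Property (P1) follows from \eqref{een} and conservation of mass. By Lemma \ref{lemW}(c), the functions $\eta$ are uniformly bounded and equicontinuous. In particular $\theta=1$ on a fixed neighbourhood of $Q^n_T$ when $\ep$ is small. From \eqref{een} and \eqref{coerc} we get the gradient bounds in (P2), and
\begin{equation}\label{small}
\|u-\theta\pt\eta\,e\|_{L^2(z>\eta)}+\|\ep^4\nabla\rho\|_{L^2((0,T)\times B)}\le C\ep^2,\qquad
\|\nabla_xu_d\|_{L^2}+\|\nabla\pt\eta\|_{L^2}\le C\ep^{-1/2}.
\end{equation}
This proves the first part of (P3). Together with Poincar\'e's inequality in $z$, it also gives $\|u'\|_{L^2(\Pi_T)}\le C$ and $\|u\|_{L^2(\Pi_T)}\le CL$. So (P2) holds.

For the second part of (P3) we use a level set function, as in \cite[Lemma 4.1]{FKNNS} and \cite[Section 3.2]{MMNRT}. Let $\eta^*$ be the mollification of $\eta$ in $x$ at scale $\ep$. Then
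\[
\|\eta^*-\eta\|_\infty\to0,\qquad |\nabla\eta^*|\le C/\ep,\qquad \|\pt\eta^*-\pt\eta\|_{L^2(\Gamma_T)}\le C\ep^{1/2}.
\]
Fix $\ell>0$ and let $\zeta=h((z-\eta^*)/\ell)$. For small $\ep$, $\zeta=0$ on $\{z\le\eta\}$ and $\zeta=1$ on $\{z\ge\eta+3\ell\}$. Moreover
\[
\rho\,\pt\zeta+J\cdot\nabla\zeta=\frac{h'}\ell\Big(\rho\,(u_d-\pt\eta^*-u'\cdot\nabla\eta^*)-\ep^4\nabla\rho\cdot(-\nabla\eta^*,1)\Big).
\]
Since $\rho$ is bounded in $L^\infty L^2$, \eqref{e1} and \eqref{small} give $\int_B\rho\zeta(t)\le\ep L+C_\ell\,\ep^{1/2}$ for a.e.\ $t<T$. The layer $\{\eta<z<\eta+3\ell\}$ carries mass at most $C\ell^{1/2}$. Letting $\ep\to0$ and then $\ell\to0$ proves (P3).

Before proving (P4) we note a consequence of (P1) and (P2). Let $1/r=1-2/s$, so that $1<r<\gamma$. By H\"older's inequality, the bound on $u'$ in $L^2L^s$, and interpolation of $L^r$ between $L^1$ and $L^\gamma$, there is $\alpha>0$ such that
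\begin{equation}\label{mass}
\int_A\rho|u_d|(1+|u'|)\le C\|\rho\one_A\|_{L^\infty L^1}^{1/2}+C\|\rho\one_A\|_{L^\infty L^r}^{1/2}\le C\|\rho\one_A\|_{L^\infty L^1}^{\alpha}
\end{equation}
for every measurable $A\subset\Pi_T$.

Now let $(\vp,\psi)$ be flat for $\eta$, with norm at most one. Test \eqref{e2} with $\theta\vp$ and \eqref{e3} with $\psi$, and add. Since $\vp=\psi e$ above the graph, the terms with $F$ cancel. What remains is $\mathcal M_n(\vp,\psi)$ and, up to sign, the following terms:
\begin{gather*}
\int_{\{z>\eta\}}\theta\rho u_d(\pt\psi+u'\cdot\nabla\psi),\qquad
\int\theta'\psi\big(\rho u_d^2+p_\delta(\rho)-\mu\partial_zu_d-(\mu+\lambda)\dv u\big),\\
\ep\mu\int_{\{z>\eta\}}\theta\,\nabla_xu_d\cdot\nabla\psi,\qquad
\ep^4\int(u\otimes\nabla\rho):\nabla(\theta\vp),\qquad
\ep\int_{\Gamma_T}\nabla\pt\eta\cdot\nabla\psi,\qquad
\int_{\Omega_0}(\rho_0^\ep-\rho_0)u_0\cdot\vp(0).
\end{gather*}
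The first tends to zero by \eqref{mass} and (P3). The others are bounded by constant multiples of $L^{-1}+L^{-1/2}$, $(\ep L)^{1/2}$, $\ep^2L$, $\ep^{1/2}$ and $\|\rho_0^\ep-\rho_0\|_{L^1(\Omega_0)}$, respectively. All these bounds tend to zero and do not depend on the pair.
\end{proof}

Sections \ref{s42}, \ref{s43} and \ref{s45} use only (P1)--(P4) and the interior equations \eqref{int} below. They will be applied again in Step 3.

\subsection{Weak limits and the kinematic condition}\label{s42}
By (P1), (P2) and Lemma \ref{lemW}(c), we may assume that $\eta_n\to\eta$ uniformly, $\pt\eta_n\wto\pt\eta$ weakly-$*$ in $L^\infty L^2$, $\rho_n\wto\rho$ weakly-$*$ in $L^\infty L^\gamma$, and $u_n\wto u$ in $L^2_{loc}(\ov{\Pi_T})$. The bounds in (P2) and the condition $u|_{z=0}=0$ pass to the limit. By (P3), $\rho=0$ and $u=\pt\eta\,e$ in $\Pi_T\cap\{z>\eta\}$.

For a.e.\ $(t,x)$ with $\eta(t,x)<0$, the function $u_d(t,x,\cdot)$ equals the constant $\pt\eta$ on $(0,\infty)$ and vanishes at $z=0$. Thus $\pt\min\{\eta,0\}=0$. Since $\eta_0\ge0$, we conclude that $\eta\ge0$.

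Every cylinder $I\times B_0\Subset Q_T$, where $B_0$ is a ball, lies in $Q_T^n$ for large $n$. There
\begin{equation}\label{int}
\begin{aligned}
\pt\rho_n+\dv(\rho_nu_n)&=\dv k_n,\\
\pt(\rho_nu_n)+\dv(\rho_nu_n\otimes u_n)+\nabla p_n&=\dv\St_0(\nabla u_n)+\dv(u_n\otimes k_n),
\end{aligned}
\end{equation}
where $k_n=\ep_n^4\nabla\rho_n\to0$ in $L^2$. We apply Lemma \ref{prod} first to $\rho_n$ and then to $\rho_nu_n$, and obtain
\begin{equation}\label{conv}
\rho_nu_n\wto\rho u\ \text{ weakly-$*$ in }L^\infty(0,T;L^{\frac{2\gamma}{\gamma+1}}(\Pi)),\qquad \rho_nu_n\otimes u_n\wto\rho u\otimes u\ \text{ in }L^1_{loc}(Q_T).
\end{equation}
Above the graph, the first limit follows from (P3). For the second, $\rho_n|u_n|^2$ is locally equi-integrable, being locally bounded in $L^\infty L^1\cap L^1L^r$ with $1/r=1/\gamma+2/s<1$. Items 1 and 2 of Definition \ref{weak} now hold.

Finally, let $0<\ell<1$. For large $n$ the layer $A^n_\ell=Q^n_T\cap\{z>\eta-3\ell\}$ has thickness at most $4\ell$, so it carries mass at most $C\ell^{1-1/\gamma}$. By \eqref{mass} and (P2), there is $\alpha'>0$ such that
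\begin{equation}\label{layer}
\limsup_{n\to\infty}\int_{A_\ell^n}\Big(\rho_n|u_{n,d}|(1+|u_n'|)+|\nabla u_n|\Big)\le C\ell^{\alpha'} .
\end{equation}

\subsection{Strong convergence of the membrane velocity and stress}\label{s43}
Let $U=\Gamma_T\cap\{\eta>0\}$. The first lemma expresses the compactness of the fluid load.

\begin{lem}\label{key}
Let $\psi_n$ be bounded in $W^{1,\infty}(\Gamma_T)$, supported in a fixed compact set $K\subset U$, and uniformly convergent to zero. Then
\[
\int_{\Gamma_T}\big(\pt\eta_n\,\pt\psi_n-DW(\nabla\eta_n)\cdot\nabla\psi_n\big)\to0 .
\]
\end{lem}

\begin{proof}
Let $0<\ell<\min\{1,\frac14\min_K\eta\}$. Choose a smooth $\eta^\ell$ with $|\eta^\ell-\eta|\le\ell/2$, and put
\begin{equation}\label{chi}
\chi_\ell=h\big(3+(z-\eta^\ell)/\ell\big).
\end{equation}
Then $\chi_\ell=0$ for $z\le\eta-3\ell$ and $\chi_\ell=1$ for $z\ge\eta-\ell/2$. So the pair $(\psi_n\chi_\ell e,\psi_n)$ is flat for $\eta_n$ when $n$ is large. By (P4), $\mathcal M_n(\psi_n\chi_\ell e,\psi_n)\to0$.

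The terms of $\mathcal M_n$ in which $\psi_n$ is not differentiated are bounded by $C_\ell\|\psi_n\|_\infty$, which tends to zero. Because $\psi_n$ does not depend on $z$, these include all terms with $p_n$, $\dv u_n$ and $\rho_nu_{n,d}^2$. The remaining fluid terms are
\[
\int_{Q_T^n}\chi_\ell\Big(\rho_nu_{n,d}\,\pt\psi_n+(\rho_nu_{n,d}u_n'-\mu\nabla_xu_{n,d})\cdot\nabla\psi_n\Big).
\]
By \eqref{layer} they are at most $C\ell^{\alpha'}$ in the limit, with $C$ independent of $\ell$. Let $\ell\to0$.
\end{proof}

\begin{prop}\label{vel}
$\pt\eta_n\to\pt\eta$ in $L^2(\Gamma_T)$.
\end{prop}

\begin{proof}
\emph{Oscillations in time.} For $\psi\in C_c^\infty(U)$ put
\[
y_n(t)=\int_\Gamma(\pt\eta_n-\pt\eta)\psi\,dx,\qquad \tilde y_n(t)=\int_0^ty_n .
\]
Then $y_n\wto0$ weakly-$*$ in $L^\infty(0,T)$, and so $\tilde y_n\to0$ uniformly. Lemma \ref{key} with $\psi_n=\tilde y_n\psi$ gives $\int_{\Gamma_T}y_n\psi\,\pt\eta_n\to0$. Also $\int_{\Gamma_T}y_n\psi\,\pt\eta\to0$ by weak convergence. Subtracting, we get $y_n\to0$ in $L^2(0,T)$. We apply this to products of $\psi$ with trigonometric functions. If $P_N$ is the projection onto the frequencies in $x$ of size at most $N$, we obtain
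\begin{equation}\label{low}
P_N\big(\psi(\pt\eta_n-\pt\eta)\big)\to0\quad\text{in }L^2(\Gamma_T),\ \text{for every }N .
\end{equation}

\emph{Oscillations in space.} Fix $\ell>0$ and put
\[
G_n=\|\partial_zu_{n,d}(t,x,\cdot)\|_{L^2(0,\infty)},\qquad g_n=\frac1\ell\int_{\eta+\ell}^{\eta+2\ell}|u_{n,d}-\pt\eta_n|\,dz .
\]
In $L^2(\Gamma_T)$, $G_n$ is bounded by (P2) and $g_n\to0$ by (P3). Integration along vertical lines gives
\begin{equation}\label{trace}
|u_{n,d}(t,x,z)-\pt\eta_n(t,x)|\le\sqrt{5\ell}\,G_n+g_n\qquad\text{if }z\ge0,\ |z-\eta(t,x)|\le3\ell .
\end{equation}
Let $4\ell<\min_{\operatorname{supp}\psi}\eta$ and $v_n=\int_0^\infty u_{n,d}\,\partial_z\chi_\ell\,dz$, with $\chi_\ell$ from \eqref{chi}. Over the support of $\psi$, the weight $\partial_z\chi_\ell\ge0$ is smooth, has integral one, and is supported in a compact subset of $Q_T$. By (P2), $\psi v_n$ is bounded in $L^2(0,T;H^1(\Gamma))$ for large $n$. By \eqref{trace}, $\limsup\|\psi(v_n-\pt\eta_n)\|_{L^2}\le C\sqrt\ell$. Hence
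\[
\limsup_{n\to\infty}\|(1-P_N)(\psi\,\pt\eta_n)\|_{L^2(\Gamma_T)}\le C\sqrt\ell+C_\ell/N .
\]
Let $N\to\infty$ and then $\ell\to0$. Together with \eqref{low}, this shows that $\pt\eta_n\to\pt\eta$ in $L^2_{loc}(U)$.

\emph{The contact set.} Taking $z=0$ in \eqref{trace} gives $\limsup\|\pt\eta_n\|_{L^2(\{\eta\le3\ell\})}\le C\sqrt\ell$. The same bound then holds for the weak limit. Neighbourhoods of $t=0$ and $t=T$ are controlled by (P1).
\end{proof}

\begin{prop}\label{stress}
$DW(\nabla\eta_n)\to DW(\nabla\eta)$ in $L^1(U)$.
\end{prop}

\begin{proof}
Extend $w_n=\eta_n-\eta$ to an even, $2T$-periodic function of $t$. Let $M$ be the Hardy--Littlewood maximal operator in $(t,x)$. For $g\ge0$ it satisfies $|\{Mg>\Lambda\}|\le C\Lambda^{-1}\int_{\{g>\Lambda/2\}}g$. Since $\Phi(r)/r^2$ is nondecreasing, $\sum_{2^j<2g}2^{-j}\Phi(2^j)\le\Phi(2g)/g$. Therefore
\[
\sum_{j\ge1}\Phi(2^j)\,\big|\{M|\nabla w_n|>2^j\}\big|\le C\int\Phi(2|\nabla w_n|)\le C .
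\]
Fix $N\in\mathbb N$. One of the first $N$ terms of this sum is at most $C/N$. Call the corresponding level $\Lambda_n\in[2,2^N]$, and put
\[
\mathcal E_n=\{M|\nabla w_n|>\Lambda_n\}\cup\{M|\pt w_n|>1\}.
\]
By Proposition \ref{vel}, the measure of the second set tends to zero. Thus
\begin{equation}\label{bad}
\limsup_{n\to\infty}\Phi(\Lambda_n)|\mathcal E_n|\le C/N .
\end{equation}

Every continuous $w\in W^{1,1}$ satisfies
\[
|w(y)-w(y')|\le C|y-y'|\big(M|\nabla_{t,x}w|(y)+M|\nabla_{t,x}w|(y')\big);
\]
see \cite{AF,DMS}. So $w_n$ is $C\Lambda_n$-Lipschitz outside $\mathcal E_n$. Extend it from there with the same constant, and truncate at the levels $\pm\|w_n\|_\infty$. This gives functions $\hat w_n$ with
\[
|\nabla_{t,x}\hat w_n|\le C\Lambda_n\le C2^N,\qquad \hat w_n\to0\ \text{uniformly},\qquad \nabla\hat w_n=\nabla w_n\ \text{a.e.\ outside }\mathcal E_n .
\]
In particular $\nabla_{t,x}\hat w_n\wto0$ weakly-$*$ in $L^\infty$.

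Let $\psi\in C_c^\infty(U)$ with $0\le\psi\le1$, and apply Lemma \ref{key} to $\psi\hat w_n$. The term with time derivatives tends to zero, because $\pt\eta_n$ converges strongly. Also $\int\psi DW(\nabla\eta)\cdot\nabla\hat w_n\to0$. Hence
\[
\int_{\Gamma_T}\psi\big(DW(\nabla\eta_n)-DW(\nabla\eta)\big)\cdot\nabla\hat w_n\to0 .
\]
Put $e_n=(DW(\nabla\eta_n)-DW(\nabla\eta))\cdot\nabla w_n\ge0$. By \eqref{young}, \eqref{bad} and the doubling condition, for every $\kappa\ge1$,
\[
\limsup_{n\to\infty}\int_{\Gamma_T\setminus\mathcal E_n}\psi e_n\le C\limsup_{n\to\infty}\int_{\Gamma_T\cap\mathcal E_n}\Lambda_n\big(|DW(\nabla\eta_n)|+|DW(\nabla\eta)|\big)\le\frac{C_\kappa}N+\frac C\kappa .
\]
Moreover $\limsup|\mathcal E_n|\le C/N$. Letting $N\to\infty$ and then $\kappa\to\infty$, we find that $\psi e_n\to0$ in measure. By Lemma \ref{lemW}(b), $DW(\nabla\eta_n)\to DW(\nabla\eta)$ in measure on $U$. The sequence is equi-integrable, so it converges in $L^1(U)$.
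\end{proof}

\subsection{Pointwise convergence of the density}\label{s44}
A bar denotes a weak limit. By \eqref{conv}, equation \eqref{e1} passes to the limit and gives \eqref{cont} for $b(r)=r$. Since $\rho\in L^\infty L^\beta$, Lemma \ref{lemtr} gives \eqref{cont} for all $b\in\mathcal B$. By dominated convergence, $\rho\log\rho$ is a local solution with source $-\rho\dv u$.

We apply Lemma \ref{evf} with $g_n=\rho_n$ and $R_n=0$. Its integrability hypothesis holds because $\rho_n\in L^\beta$, $p_n\in L^{1+2/d}$ and $\beta'<1+2/d$. Part (a) shows that $\rho_n$ is bounded in $L^{\beta+1}_{loc}(Q_T)$. Hence $p_n\wto\ov p$ in $L^{1+1/\beta}_{loc}(Q_T)$, and part (b) applies. Together with $(p_n-p_\delta(\rho))(\rho_n-\rho)\ge0$, it yields
\begin{equation}\label{sign}
\ov{\rho\dv u}\ge\rho\dv u\qquad\text{a.e.\ in }Q_T .
\end{equation}

Next we pass to the limit in \eqref{elog}. For $0\le\xi\in C_c^\infty(B_0)$, the functions $t\mapsto\int\xi\rho_n\log\rho_n$ are uniformly bounded. By \eqref{elog}, each is the sum of a nonincreasing function and a function bounded in $W^{1,1}$. So Lemma \ref{prod} applies to $\rho_n\log\rho_n$. It follows that $\ov{\rho\log\rho}$ is a local subsolution with source $-\ov{\rho\dv u}$ and datum $\rho_0\log\rho_0$.

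By \eqref{sign}, the function $\Theta=\ov{\rho\log\rho}-\rho\log\rho\ge0$ is a local subsolution with zero source and zero datum. It belongs to $L^2(Q_T)$. Lemma \ref{lemtr} with $b=T_k$ and \eqref{Tk} give
\[
\int_{\Omega(t)}T_k(\Theta(t))\le\int_{Q_T\cap\{\Theta>k\}}\Theta|\dv u|\to0\qquad(k\to\infty).
\]
Thus $\Theta=0$. By strict convexity $\rho_n\to\rho$ a.e.\ in $Q_T$ along a subsequence, and $\ov p=p_\delta(\rho)$.

\subsection{The limit system}\label{s45}
Let $(\vp,\psi)$ satisfy \eqref{flat} and vanish for $t\ge T_0$, where $T_0<T$. For large $n$ it is flat for $\eta_n$, so $\mathcal M_n(\vp,\psi)\to0$. Let $\tau>0$ and $3\ell<a$. We split the fluid integral in $\mathcal M_n$ into four parts.
\begin{itemize}
\item On $\{z<a\}$ the integrand vanishes.
\item The set $\{t<\tau\}$ contributes at most $C\sqrt\tau$, by (P1) and (P2).
\item On $\{z>\eta-3\ell\}$ we have $\vp=\psi e$ and $\dv\vp=0$. By \eqref{layer}, this part is at most $C\ell^{\alpha'}$ in the limit.
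\item The rest of the support is a fixed compact subset of $Q_T$. There all terms converge, by \eqref{conv} and the weak convergence of $p_n$ in $L^1_{loc}(Q_T)$.
\end{itemize}
The membrane terms converge by Proposition \ref{stress}, since $\psi=0$ on $\{\eta\le2a\}$. Letting $\tau,\ell\to0$, we obtain the momentum equation with $\St_0$ for flat pairs. All its coefficients are integrable. So by Lemma \ref{lemtest} it holds for all admissible pairs, and with $\St$ in place of $\St_0$.

The energy is a convex function of $(\rho,\rho u,\pt\eta,\nabla\eta)$. The dissipation is nonnegative, and on each compact subset of $Q_T$ its viscous part equals $\St_0(\nabla u_n):\nabla u_n$ for large $n$. We integrate the energy inequality against a nonnegative function of $t$ and use lower semicontinuity. With Lemma \ref{lemtest}(b), this gives \eqref{en}. We have proved:

\begin{prop}\label{deltasol}
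If $\delta>0$ and $\rho_0$, $u_0$ are bounded, then a $\delta$-solution exists on $(0,\infty)$.
\end{prop}

\section{Step 3 -- The artificial pressure limit $\delta\to0$}\label{s5}
We prove both theorems at once. For Theorem \ref{main}, let $\delta_n\downarrow0$ and
\[
\rho_{0,n}=\min\{\rho_0,\delta_n^{-1/(2\beta)}\},\qquad u_{0,n}=u_0\one_{\{|u_0|\le n\}} .
\]
Let $(\rho_n,u_n,\eta_n)$ be $\delta_n$-solutions with these data and with $\eta_0$, $\eta_1$. Their initial energies converge to $E_0$. For Theorem \ref{stab}, take the given sequence and $\delta_n=0$.

In both cases put $p_n=p_{\delta_n}(\rho_n)$ and define $\mathcal M_n$ with the data of the $n$-th solution. By Definition \ref{weak} and Lemma \ref{lemtest}(b), properties (P1)--(P4) hold with $r_n=0$, and \eqref{int} holds with $k_n=0$. So Sections \ref{s42} and \ref{s43} apply, and \eqref{cont} holds for $b(r)=r$. It remains to identify the pressure and to renormalize the limit. For this we adapt \cite[Section 4]{FNP}.

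\subsection{The pressure and the oscillations of the density}
Let $\vartheta=\gamma/\beta$ and $b=(1+T_k)^\vartheta\in\mathcal B$. Then $0\le b(r)-rb'(r)\le b(r)\le(1+r)^\vartheta$. So Lemma \ref{evf}(a) applies to $g_n=b(\rho_n)$ with bounds independent of $k$. Letting $k\to\infty$, we get
\[
\int_Kp_n(1+\rho_n)^\vartheta\le C_K\qquad\text{for compact }K\subset Q_T\text{ and large }n .
\]
Hence $p_n$ is locally equi-integrable and $p_n-\rho_n^\gamma\to0$ in $L^1_{loc}(Q_T)$. Write $\ov{T_k}=\ov{T_k(\rho)}$. Lemma \ref{evf}(b) with $g_n=T_k(\rho_n)$ gives
\begin{equation}\label{flux}
\ov{\rho^\gamma T_k(\rho)}-\ov{\rho^\gamma}\,\ov{T_k}=(2\mu+\lambda)\Big(\ov{T_k(\rho)\dv u}-\ov{T_k}\dv u\Big)\qquad\text{a.e.\ in }Q_T .
\end{equation}

Let $\omega_k=\limsup_n\|T_k(\rho_n)-T_k(\rho)\|_{L^{\gamma+1}(Q_T)}$, so that $\|\ov{T_k}-T_k(\rho)\|_{L^{\gamma+1}(Q_T)}\le\omega_k$. We have
\[
|T_k(\rho_n)-T_k(\rho)|^{\gamma+1}\le(\rho_n^\gamma-\rho^\gamma)(T_k(\rho_n)-T_k(\rho)),\qquad (\ov{\rho^\gamma}-\rho^\gamma)(T_k(\rho)-\ov{T_k})\ge0 .
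\]
Therefore, for every compact $K\subset Q_T$,
\begin{equation}\label{osc}
\begin{aligned}
\limsup_n\int_K|T_k(\rho_n)-T_k(\rho)|^{\gamma+1}&\le\int_K\Big(\ov{\rho^\gamma T_k(\rho)}-\ov{\rho^\gamma}\,\ov{T_k}\Big)\\
&=(2\mu+\lambda)\lim_n\int_K(T_k(\rho_n)-\ov{T_k})\dv u_n\le C\omega_k .
\end{aligned}
\end{equation}
The constant does not depend on $K$ or $k$, because $\dv u_n$ is bounded in $L^2(\Pi_T)$. Since $T_k$ is bounded, we may exhaust $Q_T$ and conclude that $\sup_k\omega_k<\infty$. Also
\[
\|\ov{T_k}-\rho\|_{L^1(Q_T)}+\|T_k(\rho)-\rho\|_{L^1(Q_T)}\le Ck^{1-\gamma}.
\]
As $\gamma+1>2$, interpolation gives
\begin{equation}\label{L2}
\|\ov{T_k}-T_k(\rho)\|_{L^2(Q_T)}\to0\qquad(k\to\infty).
\end{equation}

\subsection{The renormalized continuity equation}
By Lemma \ref{prod}, $\ov{T_k}$ is a local solution with datum $T_k(\rho_0)$ and source
\[
R^k=\ov{(T_k(\rho)-\rho T_k'(\rho))\dv u}.
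\]
Let $b\in\mathcal B$ with $b'=0$ on $[r_0,\infty)$, and let $A_k=Q_T\cap\{\ov{T_k}\le r_0\}$. By \eqref{Tk},
\[
\int_{Q_T}|b'(\ov{T_k})R^k|\le C\limsup_n\|T_k(\rho_n)\one_{\{\rho_n>k\}}\|_{L^2(A_k)} .
\]
The function inside the last norm is at most $Ck^{1-\gamma}$ in $L^1$. In $L^{\gamma+1}(A_k)$ its upper limit is at most $2\omega_k+Cr_0$. So the right-hand side tends to zero as $k\to\infty$.

We apply Lemma \ref{lemtr}(a) to $\ov{T_k}$ and let $k\to\infty$. This shows that $b(\rho)$ is a local solution with source $(b(\rho)-\rho b'(\rho))\dv u$ and datum $b(\rho_0)$. Lemma \ref{lemtr}(b) then gives \eqref{cont}.

\subsection{Pointwise convergence of the density and conclusion}
Define
\[
b_k(r)=-r\int_r^\infty\frac{T_k(y)}{y^2}\,dy,\qquad b_k(0)=0 .
\]
This function is continuous, and constant for $r\ge3k$. It satisfies $rb_k'-b_k=T_k$ and $b_k''=T_k'/r$. It may be used in \eqref{cont}: the functions $b=b_k(\cdot+\tau)$ lie in $\mathcal B$, and both $b$ and $rb'-b$ converge uniformly as $\tau\downarrow0$.

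Put $\Theta_k=\ov{b_k(\rho)}-b_k(\rho)$. For $j\le k$ the functions $b_j$ and $b_k-b_j$ are convex, so $0\le\Theta_j\le\Theta_k$. By Lemma \ref{prod}, $\Theta_k$ is a bounded local solution with zero datum and with source
\[
T_k(\rho)\dv u-\ov{T_k(\rho)\dv u}\le(T_k(\rho)-\ov{T_k})\dv u .
\]
The inequality holds because both sides of \eqref{flux} are nonnegative, by \eqref{osc}. Lemma \ref{lemtr}(b) and \eqref{L2} give
\[
\int_{Q_T}\Theta_j\le\int_{Q_T}\Theta_k\le CT\|T_k(\rho)-\ov{T_k}\|_{L^2(Q_T)}\to0\qquad(k\to\infty).
\]
So $\Theta_j=0$ for every $j$. Since $b_j$ is convex, and strictly convex on $[0,j]$, it follows that $\rho_n\to\rho$ in measure on $Q_T\cap\{\rho<j\}$. By (P1) and (P3), $\rho_n\to\rho$ in $L^1(\Pi_T)$. In particular $p_n\wto\rho^\gamma$ in $L^1_{loc}(Q_T)$.

Section \ref{s45} now yields \eqref{mom}, and \eqref{en} with the upper limit of the initial energies on the right. Together with Propositions \ref{vel} and \ref{stress}, this proves Theorems \ref{main} and \ref{stab}. \qed

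\appendix
\section{Appendix: interior compactness}
The two lemmas below belong to the theory of \cite{Li,FNP,Fe}. We prove them in the form used above. The exponents $\beta$ and $s$ are those of \eqref{exps}, and $q=2\gamma/(\gamma+1)$. Note that $1/q+1/\beta=1/s'$.

\begin{lem}\label{prod}
Let $I$ be a bounded interval, and let $B_0$ be a ball or the box $B$. Let $g_n\wto g$ weakly-$*$ in $L^\infty(I;L^{s'}(B_0))$. Assume that $t\mapsto\int g_n\xi$ is bounded in $BV(I)$ for each $\xi$ in a set with dense span in $L^s(B_0)$. Then $g_n(t)\wto g(t)$ for a.e.\ $t$ along a subsequence. Moreover $g_nv_n\to gv$ in distributions whenever $v_n\wto v$ in $L^2(I;H^1(B_0))$.
\end{lem}

\begin{proof}
The first claim follows from Helly's theorem and a diagonal argument. Since $L^{s'}(B_0)$ is compactly embedded in $H^{-1}(B_0)$, dominated convergence gives $g_n\to g$ in $L^2(I;H^{-1})$. This implies the second claim.
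\end{proof}

Let $\mathcal A=\nabla\Delta^{-1}$ on $\R^d$ and $\mathcal R_{ij}=\partial_i\mathcal A_j$. We use the following commutator lemma; see \cite[Lemma 3.4]{FNP} and \cite[Chapter 6]{Fe}. If $v_n\wto v$ in $L^a(\R^d)$ and $w_n\wto w$ in $L^b(\R^d)$, with $a,b<\infty$ and $1/a+1/b=1/c<1$, then
\begin{equation}\label{comm}
v_n\mathcal R_{ij}[w_n]-w_n\mathcal R_{ij}[v_n]\wto v\mathcal R_{ij}[w]-w\mathcal R_{ij}[v]\quad\text{in }L^c(\R^d).
\end{equation}

\begin{lem}\label{evf}
Let \eqref{int} hold in $I\times B_0$, where $B_0$ is a ball, and let
\[
\pt g_n+\dv(g_nu_n)=R_n+\dv k_n .
\]
Assume that $\rho_n^\gamma+\rho_n|u_n|^2+p_n$ is bounded in $L^\infty L^1$, $u_n$ in $L^2H^1$, $g_n$ in $L^\infty L^\beta$, and $R_n$ in $L^2L^{2\beta/(\beta+2)}$. Assume either that $k_n=0$, or that $k_n\to0$ in $L^2$ and $\rho_n$ is bounded in $L^\infty L^\beta$. Assume also that for each $n$ there is $r\in[\beta,\infty]$ with $g_n\in L^r$ and $p_n\in L^{r'}$. Let $\xi\in C_c^\infty(I\times B_0)$.
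\begin{itemize}
\item[(a)] $\int\xi^2p_ng_n\le C$, where $C$ depends only on $\xi$ and the assumed bounds.
\item[(b)] Suppose that $u_n\wto u$, $g_n\wto\ov g$, and $p_n\wto\ov p$ in $L^1$, with $\ov g\in L^r$ and $\ov p\in L^{r'}$ for some $r\in[\beta,\infty]$. Then
\[
\int\xi^2\big(p_n-(2\mu+\lambda)\dv u_n\big)g_n\to\int\xi^2\big(\ov p-(2\mu+\lambda)\dv u\big)\ov g .
\]
\end{itemize}
\end{lem}

\begin{proof}
We omit the index $n$ and sum over repeated indices. Put $m=\rho u$, which is bounded in $L^\infty L^q$, and
\[
V=p-(2\mu+\lambda)\dv u,\qquad \Psi=\mathcal A[\xi g],\qquad Y=\xi R+g(\pt\xi+u\cdot\nabla\xi).
\]
Then $\dv\Psi=\xi g$, the matrix $\nabla\Psi$ is symmetric, and
\[
\pt\Psi_i=\mathcal A_i[Y-k\cdot\nabla\xi]+\mathcal R_{ij}[\xi k_j-\xi gu_j].
\]
Testing the momentum equation with $\xi\Psi$ gives
\begin{equation}\label{id}
\int\xi^2Vg=\int u\cdot\mathcal C-\int\Psi\cdot Z+\int Y\mathcal A_i[\xi m_i]+\mathrm{Err},
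\end{equation}
where
\begin{align*}
\mathcal C_j&=\xi g\,\mathcal R_{ij}[\xi m_i]-\xi m_i\mathcal R_{ij}[\xi g],\\
Z&=m(\pt\xi+u\cdot\nabla\xi)+V\nabla\xi-\mu(\nabla u-\nabla u^\top)\nabla\xi,\\
\mathrm{Err}&=\int(u\otimes k):\nabla(\xi\Psi)-\int\xi m_i\big(\mathcal R_{ij}[\xi k_j]-\mathcal A_i[k\cdot\nabla\xi]\big).
\end{align*}
The terms obey the following bounds.
\begin{itemize}
\item $\mathcal C$ is bounded in $L^\infty L^{s'}$, and $u$ in $L^2L^s$.
\item $\Psi$ is bounded in $L^\infty W^{1,\beta}$ with $\beta>d$, and $Z$ is bounded in $L^1$.
\item $Y$ is bounded in $L^2L^{r_1}$, where $1/r_1=1/2+1/\beta$. The operator $\mathcal A:L^q(B_0)\to L^{r_1'}(B_0)$ is compact, because $1/(2\gamma)+1/\beta<1/d$.
\item $|\mathrm{Err}|\le C\|k\|_{L^2}$. Here we use $1/\beta+1/s<1/2$, which also bounds $m$ in $L^2$ when $k\neq0$.
\end{itemize}
The test function is justified by mollifying it in $(t,X)$. The pressure term converges by the hypothesis on $r$. The terms containing $m$, $u$ and $g$ together converge because $1/\gamma+2/s+1/\beta<1$. The other terms are covered by the bounds just listed. Since $g\dv u$ is bounded in $L^1$, \eqref{id} proves (a).

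For (b), pass to a subsequence along which $\rho_n$ and $R_n$ also converge weakly. By Lemma \ref{prod}, $g_n(t)\wto\ov g(t)$ in $L^\beta$ and $m_n(t)\wto m(t)$ in $L^q$ for a.e.\ $t$, where $m=\rho u$. The same lemma identifies the limits of $g_nu_n$ and $m_n\otimes u_n$. So the limits satisfy the same equations with $k=0$, and hence also \eqref{id}.

It remains to check that the right-hand side of \eqref{id} converges. By \eqref{comm}, $\mathcal C_n(t)\wto\mathcal C(t)$ in $L^{s'}$ for a.e.\ $t$. So $\mathcal C_n\to\mathcal C$ in $L^2H^{-1}$, with supports in a fixed compact set. Next, $\Psi_n\to\Psi$ boundedly and a.e., while $Z_n\wto Z$ in $L^1$. Finally, $\mathcal A_i[\xi m_{n,i}]$ converges strongly in $L^2L^{r_1'}$, $Y_n\wto Y$ in $L^2L^{r_1}$, and $\mathrm{Err}_n\to0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AF} E. Acerbi and N. Fusco. Semicontinuity problems in the calculus of variations. \emph{Arch. Rational Mech. Anal.}, 86:125--145, 1984.

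\bibitem{BS1} D. Breit and S. Schwarzacher. Compressible fluids interacting with a linear-elastic shell. \emph{Arch. Ration. Mech. Anal.}, 228:495--562, 2018.

\bibitem{BS2} D. Breit and S. Schwarzacher. Navier--Stokes--Fourier fluids interacting with elastic shells. arXiv:2101.00824.

\bibitem{CGH} J.-J. Casanova, C. Grandmont and M. Hillairet. On an existence theory for a fluid-beam problem encompassing possible contacts. \emph{J. \'Ec. polytech. Math.}, 8:933--971, 2021.

\bibitem{CDEG} A. Chambolle, B. Desjardins, M. J. Esteban and C. Grandmont. Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate. \emph{J. Math. Fluid Mech.}, 7:368--404, 2005.

\bibitem{Ci} A. Cianchi. Continuity properties of functions from Orlicz--Sobolev spaces and embedding theorems. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 23:575--608, 1996.

\bibitem{CDM} S. Conti, G. Dolzmann and S. M\"uller. The div--curl lemma for sequences whose divergence and curl are compact in $W^{-1,1}$. \emph{C. R. Math. Acad. Sci. Paris}, 349:175--178, 2011.

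\bibitem{DMS} L. Diening, J. M\'alek and M. Steinhauer. On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications. \emph{ESAIM Control Optim. Calc. Var.}, 14:211--232, 2008.

\bibitem{DL} R. J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98:511--547, 1989.

\bibitem{Fe} E. Feireisl. \emph{Dynamics of Viscous Compressible Fluids}. Oxford University Press, 2004.

\bibitem{FKNNS} E. Feireisl, O. Kreml, \v S. Ne\v casov\'a, J. Neustupa and J. Stebel. Weak solutions to the barotropic Navier--Stokes system with slip boundary conditions in time dependent domains. \emph{J. Differential Equations}, 254:125--140, 2013.

\bibitem{FNS} E. Feireisl, J. Neustupa and J. Stebel. Convergence of a Brinkman-type penalization for compressible fluid flows. \emph{J. Differential Equations}, 250:596--606, 2011.

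\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a. On the existence of globally defined weak solutions to the Navier--Stokes equations. \emph{J. Math. Fluid Mech.}, 3:358--392, 2001.

\bibitem{Gr} C. Grandmont. Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate. \emph{SIAM J. Math. Anal.}, 40:716--737, 2008.

\bibitem{HPZ} G. Hong, H. Peng and C. Zhu. Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$. arXiv:2611.25843.

\bibitem{KMN} M. Kalousek, S. Mitra and \v S. Ne\v casov\'a. Existence of weak solution for a compressible multicomponent fluid structure interaction problem. arXiv:2301.11216.

\bibitem{KMT} M. Kampschulte, B. Muha and S. Trifunovi\'c. Global weak solutions to a 3D/3D fluid-structure interaction problem including possible contacts. arXiv:2304.11809.

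\bibitem{KT} J. Kuan and K. Tawri. Existence of weak martingale solutions to a stochastic fluid-structure interaction problem with a compressible viscous fluid. arXiv:2409.16513.

\bibitem{LR} D. Lengeler and M. R\r u\v zi\v cka. Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell. \emph{Arch. Ration. Mech. Anal.}, 211:205--255, 2014.

\bibitem{Li} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}. Oxford University Press, 1998.

\bibitem{LMN} Yadong Liu, S. Mitra and \v S. Ne\v casov\'a. Weak solutions and singular limits for a compressible fluid-structure interaction problem with slip boundary conditions. arXiv:2405.09908.

\bibitem{LZ} Yanlin Liu and P. Zhang. Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations. arXiv:2611.27830.

\bibitem{MMNRT} V. M\'acha, B. Muha, \v S. Ne\v casov\'a, A. Roy and S. Trifunovi\'c. Existence of a weak solution to a nonlinear fluid-structure interaction problem with heat exchange. arXiv:2109.11096.

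\bibitem{MRT} D. Maity, A. Roy and T. Takahashi. Existence of strong solutions for a system of interaction between a compressible viscous fluid and a wave equation. \emph{Nonlinearity}, 34:2659, 2021.

\bibitem{MC1} B. Muha and S. \v Cani\'c. Existence of a weak solution to a nonlinear fluid-structure interaction problem modeling the flow of an incompressible, viscous fluid in a cylinder with deformable walls. \emph{Arch. Ration. Mech. Anal.}, 207:919--968, 2013.

\bibitem{MC2} B. Muha and S. \v Cani\'c. Existence of a solution to a fluid-multi-layered-structure interaction problem. \emph{J. Differential Equations}, 256:658--706, 2014.

\bibitem{MS} B. Muha and S. Schwarzacher. Existence and regularity of weak solutions for a fluid interacting with a non-linear shell in three dimensions. arXiv:1906.01962.

\bibitem{Tr} S. Trifunovi\'c. Contact in fluid-plate interaction: formation and detachment. arXiv:2505.10508.

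\end{thebibliography}
\end{document}
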